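\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\FF{\mathbb{F}}
\newcommand\NN{\mathbb{N}}
\newcommand\mydef{\coloneqq}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Lift}{Lift}

\title{Weighted Lifted Codes: Short Proofs\\ and Exact Asymptotic Information Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Weighted lifted codes consist of the functions on $\FF_q^2$ which restrict to a Reed-Solomon codeword on the graph of every polynomial of degree at most $\eta$. Lavauzelle and Nardi proved that, in fixed characteristic, their information rate tends to $1$ when the Reed-Solomon code has constant redundancy. They also gave an explicit lower bound on the rate when the redundancy is proportional to $q$.

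We give short and self-contained proofs of both results. The first one reduces to one use of the Frobenius map and one count of digits, and the second one needs one more count. Neither requires a description of the degree set of the code. We then show that the explicit lower bound is the exact value of the limit.
\end{abstract}

\section{Introduction}

\subsection{Weighted lifts of Reed-Solomon codes}

Lifted Reed-Solomon codes were constructed by Guo, Kopparty and Sudan~\cite{GKS13} as locally correctable codes of high rate. They are defined by low-degree conditions along lines. Lavauzelle and Nardi~\cite{LN21} replaced lines with graphs of polynomials of degree at most $\eta$, which they call \emph{$\eta$-lines}, in order to obtain private information retrieval protocols that withstand $\eta$ colluding servers.

Throughout, a prime $p$ and an integer $\eta \ge 1$ are fixed, and $q = p^e$. We write $[a,b]$ for an interval of integers, and $n \bmod Q$ for the residue of $n$ in $[0,Q-1]$. The vector of values of a polynomial $f$, on $\FF_q$ or on $\FF_q^2$, is denoted by $\ev(f)$.

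\begin{definition}[$\eta$-lifted code~\cite{LN21}]
For $0 \le d \le q-1$, let $\RS_q(d) \mydef \{ \ev(g) \mid g \in \FF_q[T],\ \deg g \le d \}$. The code $\Lift^\eta \RS_q(d)$ is the space of all $\ev(f)$, with $f \in \FF_q[X,Y]$, such that
\[
    \ev\big(f(T,\phi(T))\big) \in \RS_q(d) \quad \text{for every } \phi \in \FF_q[T] \text{ of degree at most } \eta\,.
\]
Its information rate is $R(q,d) \mydef q^{-2} \dim \Lift^\eta \RS_q(d)$.
\end{definition}

For an integer $d$, let $\Lambda(d)$ be the number of pairs $(u,v) \in \NN^2$ such that $u + \eta v \le d$. Thus $\Lambda(d) = 0$ for $d < 0$, $\Lambda(0) = 1$, and
\begin{equation}
    \label{eq:Lambda}
    \Lambda(d) = \sum_{v=0}^{\lfloor d/\eta \rfloor} (d + 1 - \eta v) = \frac{d^2}{2\eta} + O(d+1) \qquad \text{for } d \ge 0\,.
\end{equation}
As in~\cite{LN21}, where $\Lambda(p^m-1)$ is called $T_m$, let $(N_m)_{m \ge 0}$ be the unique sequence satisfying
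\begin{equation}
    \label{eq:N}
    \sum_{m=0}^{e} N_m \, \Lambda(p^{e-m}-1) = p^{2e} \qquad \text{for every } e \ge 0\,.
\end{equation}
The main results of Lavauzelle and Nardi are the following.\footnote{Statements of~\cite{LN21} are numbered as in the arXiv version of April 2019.}

\begin{theorem}[{\cite[Theorems 5.11 and 5.13]{LN21}}]
    \label{thm:LN}
    \leavevmode
    \begin{enumerate}[label=(\roman*)]
    \item For every fixed integer $\alpha \ge 2$, we have $\lim_{e \to \infty} R(p^e, p^e - \alpha) = 1$.
    \item For every fixed integer $c \ge 1$, we have
    \[
        \lim_{e \to \infty} R(p^e, p^e - p^{e-c}) \ge \frac{1}{2\eta} \sum_{m=0}^{c-1} (p^{-m} - p^{-c})^2 N_m\,.
    \]
    \end{enumerate}
\end{theorem}

Their proof first shows that the code is spanned by monomials, and characterises these monomials through Lucas' theorem. It then locates triangles of exponents among them and counts how the triangles are nested. Finally, (i) is deduced from the convergence of $\sum N_m p^{-2m}$.

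Finer estimates are known in two cases, both in characteristic $2$. Holzbaur, Polyanskaya, Polyanskii, Vorobyev and Yaakobi~\cite{HPPVY21} treat lifts along lines. Liu, Holzbaur, Polyanskii, Puchinger and Wachter-Zeh~\cite{LHPPW21} treat $\eta = 2$, and find that $1 - R(q,q-\alpha)$ has order $(\alpha/q)^{2 - \log_2(2+\sqrt{2})}$. Both works also start from Lucas' theorem, and then solve a system of recurrences. We do not aim at such sharp exponents.

\subsection{Overview of the proofs and organisation}

To bound the dimension from below, it is enough to exhibit many monomials in the code. In Section~\ref{sec:monomials} we obtain them directly, because a $p^s$-th power is a polynomial in $T^{p^s}$. The resulting criterion is equivalent to~\cite[Proposition 5.5]{LN21}, but its proof needs no preparation. Splitting exponents at a power of $p$ is a standard device; a close instance is due to Allen, Pab\'on-Cancel, Pi\~nero-Gonz\'alez and Polanco~\cite[Lemma 3.1]{APPP23}, for Hermitian-lifted codes.

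In Section~\ref{sec:rate} we observe that the criterion holds as soon as the two exponents have a common block of zero digits. This proves (i) without the sequence $(N_m)$, and for every $\alpha = o(q)$. The idea of looking for such a block comes from the analysis of lines in~\cite[Section 3.4]{GKS13}. \emph{The whole proof of (i) consists of Lemma~\ref{lem:frobenius} and Theorem~\ref{thm:rate-one}.} We then count exactly the monomials which meet the criterion. This recovers~\cite[Theorem 5.8]{LN21}, and gives the bound in (ii) for the lower limit, which is what the argument of~\cite{LN21} establishes.

Section~\ref{sec:exact} is a complement, on which the previous sections do not depend. It shows that the limit in (ii) exists and that \emph{equality} holds. The computations of~\cite{LN21} suggested this, but we have not found a proof in the literature.

\section{A family of monomials in $\eta$-lifted codes}
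\label{sec:monomials}

The vectors $\ev(X^iY^j)$, for $(i,j) \in [0,q-1]^2$, form a basis of $\FF_q^{q^2}$. Hence the dimension of a code is at least the number of these vectors that it contains. We select them by means of the following quantity.

\begin{definition}[margin]
For $i,j,s \in \NN$, set
\[
    \delta_s(i,j) \mydef p^s - (i \bmod p^s) - \eta\,(j \bmod p^s)\,.
\]
The \emph{margin} of a pair $(i,j) \in [0,q-1]^2$ is $\mu(i,j) \mydef \max_{0 \le s \le e} \delta_s(i,j)$.
\end{definition}

\begin{lemma}
    \label{lem:frobenius}
    Let $2 \le \alpha \le q$ and $(i,j) \in [0,q-1]^2$. If $\mu(i,j) \ge \alpha + \eta$, then $\ev(X^iY^j)$ belongs to $\Lift^\eta \RS_q(q-\alpha)$.
\end{lemma}

\begin{proof}
Choose $s \le e$ with $\delta_s(i,j) \ge \alpha+\eta$, and write $(i,j) = (u,v) + p^s(a,b)$ with $0 \le u,v < p^s$. For $\deg \phi \le \eta$, we have
\[
    T^i \phi^j = T^u \phi^v \cdot (T^a \phi^b)^{p^s}.
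\]
The first factor has degree at most $u + \eta v \le p^s - \alpha - \eta$, and the second one is a polynomial in $T^{p^s}$. So every monomial $T^n$ of the product satisfies $n \bmod p^s \le p^s - \alpha - \eta$.

Write $n = n_0 + n_1 q$ with $0 \le n_0 < q$. Since $p^s$ divides $q$, we get $n_0 \le q - \alpha - \eta$. Since $n \le i + \eta j < (\eta+1)q$, we get $n_1 \le \eta$. Therefore $T^n$ agrees on $\FF_q$ with $T^{n_0+n_1}$, whose degree is at most $q - \alpha$.
\end{proof}

\section{Lower bounds on the information rate when $q \to \infty$}
\label{sec:rate}

\subsection{The case $d = q - \alpha$ with small $\alpha$}

\begin{theorem}
    \label{thm:rate-one}
    Fix an integer $\ell$ such that $p^\ell \ge \eta + 2$. If $c \in \NN$ and $2 \le \alpha \le p^{e-c}$, then
    \[
        R(q, q-\alpha) \ge 1 - (1 - p^{-2\ell})^{\lfloor c/\ell \rfloor}\,.
    \]
    In particular, $R(q,q-\alpha) \to 1$ when $e \to \infty$ and $\alpha$ is fixed, or more generally $\alpha = o(q)$.
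\end{theorem}

\begin{proof}
Among the digit positions $e-c, \dots, e-1$ in base $p$, choose $\lfloor c/\ell \rfloor$ disjoint blocks of $\ell$ consecutive positions. Suppose that the digits of both $i$ and $j$ vanish on one of these blocks, say $[r, r+\ell-1]$. Then their residues modulo $p^{r+\ell}$ are at most $p^r - 1$, so that
\[
    \delta_{r+\ell}(i,j) \ge (\eta+2)p^r - (\eta+1)(p^r-1) = p^r + \eta + 1 > \alpha + \eta\,.
\]
By Lemma~\ref{lem:frobenius}, $\ev(X^iY^j)$ is a codeword. For $(i,j)$ uniform in $[0,q-1]^2$, the blocks vanish independently, each with probability $p^{-2\ell}$. This gives the bound. For the last claim, take $c = \lfloor \log_p (q/\alpha) \rfloor$, which tends to infinity.
\end{proof}

This proves Theorem~\ref{thm:LN}(i).

\subsection{The number of pairs with a large margin}

For an integer $\beta \ge 1$, let $M_e(\beta)$ be the number of pairs in $[0,p^e-1]^2$ with margin at least $\beta$.

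\begin{lemma}
    \label{lem:count}
    We have $M_e(\beta) = \sum_{m=0}^{e} N_m \, \Lambda(p^{e-m} - \beta)$.
\end{lemma}

\begin{proof}
Call $s \in [0,e]$ a \emph{cut} of $(i,j)$ if $\delta_s(i,j) \ge 1$. Since $\delta_0 = 1$, every pair has a cut, and we sort the pairs by their last one. Let $N'_m$ be the number of pairs $(a,b) \in [0,p^m-1]^2$ such that $\delta_t(a,b) \le 0$ for all $t \in [1,m]$.

If $(i,j) = (u,v) + p^s(a,b)$ with $0 \le u,v < p^s$, then for $t \ge 0$,
\[
    \delta_{s+t}(i,j) = \delta_s(i,j) + p^s \big(\delta_t(a,b) - 1\big)\,, \qquad \delta_s(i,j) = p^s - u - \eta v \le p^s\,.
\]
So, when $s$ is a cut, we have $\delta_{s+t}(i,j) \ge \delta_s(i,j)$ if $\delta_t(a,b) \ge 1$, and $\delta_{s+t}(i,j) \le 0$ otherwise. It follows that the margin is attained at the last cut, and that a cut $s$ is the last one exactly when $(a,b)$ is counted by $N'_{e-s}$. Hence $N'_{e-s} \, \Lambda(p^s - \beta)$ pairs have last cut $s$ and margin at least $\beta$.

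Summing over $s$ gives the formula with $N'_m$ in place of $N_m$. For $\beta = 1$, all $p^{2e}$ pairs are counted. Thus $(N'_m)$ satisfies~\eqref{eq:N}, and $N'_m = N_m$.
\end{proof}

\subsection{The case $d = \lfloor \gamma q \rfloor$ with fixed $\gamma$}

For $\gamma \in (0,1)$, consider the finite sum
\[
    \rho(\gamma) \mydef \frac{1}{2\eta} \sum_{\substack{m \ge 0 \\ p^{-m} > 1-\gamma}} \big(p^{-m} - (1-\gamma)\big)^2 N_m\,.
\]
Notice that $\rho(1-p^{-c})$ is the right-hand side of Theorem~\ref{thm:LN}(ii).

\begin{theorem}
    \label{thm:lower}
    For every $\gamma \in (0,1)$, we have $\liminf_{e \to \infty} R(q, \lfloor \gamma q \rfloor) \ge \rho(\gamma)$.
\end{theorem}

\begin{proof}
Let $\beta = (1-\gamma)q + O(1)$ be an integer. In Lemma~\ref{lem:count}, the terms with $p^{e-m} < \beta$ vanish, so only a bounded range of $m$ contributes. Applying~\eqref{eq:Lambda} to each term in this range, we get
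\begin{equation}
    \label{eq:limit}
    q^{-2} M_e(\beta) \longrightarrow \rho(\gamma) \qquad \text{when } e \to \infty\,.
\end{equation}
By Lemma~\ref{lem:frobenius}, the dimension is at least $M_e(\beta)$ for $\beta = q - \lfloor \gamma q \rfloor + \eta$.
\end{proof}

\section{Towards the exact rate: a converse}
\label{sec:exact}

We now show that a codeword only involves monomials of margin at least $\alpha$. For this purpose we restrict to the generic $\eta$-line, given by $\Psi \mydef A_0 + A_1 T + \dots + A_\eta T^\eta$, where $A_0, \dots, A_\eta$ are indeterminates. Treating the coefficients as variables follows~\cite[Lemma 4.9]{LN21} and~\cite{LHPPW21}.

\begin{lemma}
    \label{lem:greedy}
    Let $(i,j) \in [0,q-1]^2$. Then $T^i \Psi^j$ has a non-zero term whose degree $n$ in $T$ satisfies $q - \mu(i,j) \le n \le q-1$.
\end{lemma}

\begin{proof}
Write $j = \sum_{r<e} j_r p^r$ in base $p$, so that $\Psi^j = \prod_r (\Psi^{j_r})^{p^r}$. As $j_r < p$, no multinomial coefficient of $\Psi^{j_r}$ vanishes modulo $p$. Hence $\Psi^{j_r}$ has terms of every degree $k_r \in [0,\eta j_r]$ in $T$. The exponents of $A_0, \dots, A_\eta$ in these terms are less than $p$, so different choices of one term per factor give different monomials in the product. Therefore $T^i\Psi^j$ has a term of degree $n = i + \sum_r k_r p^r$ whenever $k_r \in [0,\eta j_r]$ for all $r$.

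We choose the $k_r$ greedily. Start from $x_e \mydef q-1-i$, and for $r = e-1, \dots, 0$ set
\[
    k_r \mydef \min\big(\eta j_r, \lfloor x_{r+1}/p^r \rfloor\big)\,, \qquad x_r \mydef x_{r+1} - k_r p^r \ge 0\,.
\]
Then $n = q-1-x_0 \le q-1$. Let $s$ be the least index such that $x_s < p^s$; it exists since $x_e < p^e$. As $x_s \equiv -1-i \pmod{p^s}$, we have $x_s = p^s - 1 - (i \bmod p^s)$. For $r < s$, the inequality $x_r \ge p^r$ forces $k_r = \eta j_r$. Thus $x_0 = x_s - \eta\,(j \bmod p^s) = \delta_s(i,j) - 1$, and $n = q - \delta_s(i,j) \ge q - \mu(i,j)$.
\end{proof}

\begin{lemma}
    \label{lem:converse}
    Let $2 \le \alpha \le q$, and let $f = \sum_{0 \le i,j < q} f_{i,j} X^iY^j$ satisfy $\ev(f) \in \Lift^\eta \RS_q(q-\alpha)$. Then $\mu(i,j) \ge \alpha$ whenever $f_{i,j} \ne 0$.
\end{lemma}

\begin{proof}
Let $F$ be the remainder of $f(T,\Psi)$ modulo $T^q - T$. For $n > q-\alpha$, the coefficient of $T^n$ in $F$ vanishes on $\FF_q^{\eta+1}$ and has degree less than $q$ in each $A_k$, so it is zero. Hence $\deg_T F \le q-\alpha$. Setting $A_1 = \dots = A_\eta = 0$ turns $F$ into $f(T,A_0)$, so that $f_{i,j} \ne 0$ implies $i \le q-2$.

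The terms of $f_{i,j} T^i \Psi^j$ are multiples of monomials
\[
    A_0^{h_0} \cdots A_\eta^{h_\eta} \, T^{\,i + \sum_k k h_k}\,, \qquad \textstyle\sum_k h_k = j\,.
\]
Reduction modulo $T^q-T$ preserves $(h_0, \dots, h_\eta)$, as well as the class modulo $q-1$ of the exponent of $T$. These data determine $j$ and $i \in [0,q-2]$. Consequently, distinct terms reduce to distinct monomials, and nothing cancels. If $f_{i,j} \ne 0$, the term provided by Lemma~\ref{lem:greedy} therefore occurs in $F$ with the same degree $n$. We obtain $q - \mu(i,j) \le n \le q - \alpha$.
\end{proof}

\begin{theorem}
    \label{thm:exact}
    For $2 \le \alpha \le q$, we have
    \[
        M_e(\alpha+\eta) \le \dim \Lift^\eta \RS_q(q-\alpha) \le M_e(\alpha)\,.
    \]
    Moreover, $\lim_{e \to \infty} R(q, \lfloor \gamma q \rfloor) = \rho(\gamma)$ for every $\gamma \in (0,1)$.
\end{theorem}

\begin{proof}
The two inequalities come from Lemmas~\ref{lem:frobenius} and~\ref{lem:converse}. For $\alpha = q - \lfloor \gamma q \rfloor$, both bounds divided by $q^2$ tend to $\rho(\gamma)$, by~\eqref{eq:limit}.
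\end{proof}

The choice $\gamma = 1 - p^{-c}$ gives Theorem~\ref{thm:LN}(ii), with equality.

\begin{example}
The table below lists three limits. They agree with the values reported as lower bounds in~\cite[Example 5.14]{LN21}.
\[
\begin{array}{c|c|c|l|l}
    p & \eta & c & N_0, \dots, N_{c-1} & \lim_{e \to \infty} R(p^e, p^e - p^{e-c}) \\
    \hline
    \hline
    2 & 2 & 4 & 1,\ 2,\ 6,\ 20 & 397/1024 \approx 0.3877 \\
    2 & 4 & 3 & 1,\ 2,\ 8 & 75/512 \approx 0.1465 \\
    5 & 2 & 2 & 1,\ 16 & 208/625 = 0.3328 \\
    \hline
\end{array}
\]
For $\eta = 2$, $q = 2^{10}$ and $\alpha = 64$, Theorem~\ref{thm:exact} places the dimension between $406528$ and $410913$. The value computed in~\cite{LN21} is $410071$.
\end{example}

\end{document}
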